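\documentclass{article}

\usepackage{hyperref,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{On the bias of runners on a circle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ runners move around a circle of length one with constant speeds that take $k$ different values. Hrube\v{s} proved that, at some moment, the number of runners in some sector $S$ differs from $|S|n$ by at least $\sqrt{k/12}$. We give a short proof, which consists of one algebraic identity and one average over time. It treats all real speeds at once and improves the bound to $\sqrt{k/3}$. We also derive the generalization to roots of bivariate polynomials, with an explicit constant.
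\end{abstract}

\section{Introduction}\label{sec:intro}
Can runners with many different constant speeds stay evenly spread around a circular track forever? Runners who share a speed can do so, by standing at the vertices of a regular polygon. Hrube\v{s} \cite{Hrubes} showed that many different speeds force an imbalance, however many runners have each speed and wherever they start. We prove his theorem in the following form.

\begin{theorem*}
If the constant speeds of $n$ runners on a circle of length one take $k$ different values, then at some moment some sector $S$ holds more than $|S|n+\sqrt{k/3}$ of them.
\end{theorem*}

The idea is to assign to points on the circle an \emph{energy}, which is a sum over pairs of points. A single identity shows that the energy is at least $1$, and at most a constant times the square of the largest excess of a sector. Pairs of runners with different speeds contribute nothing on average. The average energy is therefore the sum of the energies of the $k$ groups of equal speed, and so it is at least $k$.

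The theorem originates in algebraic complexity. It was extended in \cite{Hrubes} to the arguments of roots of bivariate polynomials, and used to deduce the $\tau$-Conjecture for Newton Polygons \cite{KPTT} from Koiran's Real $\tau$-Conjecture \cite{Koiran}. (A recent preprint \cite{Frijio} announces counterexamples to both conjectures.) We include a proof of the extension as well.

\section{Statement and discussion of results}\label{sec:statement}
We regard real numbers modulo $1$ as points on the circle. As in \cite{Hrubes}, the \emph{bias} of $x_1,\dots,x_n\in\R$ is their unnormalized discrepancy,
\[
B(x_1,\dots,x_n):=\sup_{0\le a\le b\le 1}\bigl|\,\#\{i: \{x_i\}\in[a,b]\}-n(b-a)\,\bigr|\,,
\]
where $\{x\}$ is the fractional part of $x$. A \emph{sector} $S$ is a closed arc, possibly a point or the whole circle. Write $|S|$ for its length and $N_S$ for the number of indices $i$ with $x_i\in S$. Then the definition is equivalent\footnote{The excess of an arc is the deficit of its complement, and one of the two avoids $0$, so it is an interval in $(0,1)$. Moreover, a non-empty arc can be made closed by an arbitrarily small shrinking which loses none of the $x_i$.} to
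\begin{equation}\label{eq:bias}
B(x_1,\dots,x_n)=\sup_S\,(N_S-n|S|)\,.
\end{equation}
A one-point sector shows that $B\geq 1$.

\begin{theorem}\label{thm:run}
Let $s_1,\dots,s_n,v_1,\dots,v_n\in\R$, and suppose that the $v_i$ take $k\ge 1$ different values. Then
\[
\sup_{t\in\R}B(s_1+v_1t,\dots,s_n+v_nt)\geq 1+\sqrt{(k-1)/3}\,.
\]
In particular, the bias exceeds $\sqrt{k/3}$ at some time $t$.
\end{theorem}

This is proved in Section \ref{sec:runners}. It contains the main theorem of \cite{Hrubes} (Theorem 1 there), whose bound is $\sqrt{k/12}$. It also improves the bound $\sqrt n/2$ obtained there for $k=n$. A random construction in the same paper keeps the bias at $O(\sqrt{k\log k})$ at all times.

For $f(x,y)=\sum c_{i,j}x^iy^j$, the \emph{Newton polytope} $\Newt(f)$ is the convex hull of the pairs $(i,j)$ with $c_{i,j}\neq0$. For a univariate polynomial $g$, let $B(g)$ be the bias of the numbers $\arg(\xi)/2\pi$, where $\xi$ ranges over the non-zero roots of $g$. In Section \ref{sec:Newt}, we deduce an explicit form of \cite[Theorem 2]{Hrubes}:

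\begin{theorem}\label{thm:Newt}
If $f\in\C[x,y]$ and $\Newt(f)$ has $k\geq3$ vertices, then $B(f(x,a))>\sqrt{(k-2)/6}$ for some $a\in\C\setminus\{0\}$.
\end{theorem}

\paragraph{Relation to earlier work}
The only earlier proof of the theorem on runners that we know of is the one in \cite{Hrubes}. It computes a second moment over three random parameters: the time, and the position and length of a sector. One lemma shows that two runners with different integer speeds fall into the sector independently. Another uses integrality to bound the contribution of each group of equal speed. Real speeds are then reached through Dirichlet's approximation theorem and a perturbation argument.

The plan of grouping the runners by speed and averaging a quadratic quantity is due to Hrube\v{s}. In fact, our energy equals six times his second moment at a fixed time (see \cite{HKP}), although we will not use this. The simplification comes from working only with the distances between runners. There is no random sector, and hence no independence lemma. Each term is periodic in time on its own, so no Diophantine approximation is needed. The bound for one group and the comparison with the bias both come from the same identity.

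The facts about stationary points in Lemma \ref{lem:energy} are known, and we prove them from scratch. Identity (\ref{eq:identity}) is a form of Watson's formula for his statistic $U^2$ \cite{Watson}. In the language of discrepancy, it is contained in the proof of Theorem 7 of Hinrichs, Kritzinger and Pillichshammer \cite{HKP}; see also \cite{KP}. We derive it by Fejes T\'oth's device of pairing each point with its $h$-th successor \cite{FejesToth,BHS}. The last step of the lemma combines one half of Niederreiter's formula for discrepancy \cite[Theorem 2.7]{Niederreiter} with Popoviciu's bound on the variance. Our contribution is the observation that these facts give the theorem at once.

\paragraph{Notation}
We write $[n]$ for $\{1,\dots,n\}$ and $\imath$ for the imaginary unit. Points and roots are counted with multiplicity.

\section{The lower bound on the bias of runners}\label{sec:runners}
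Let $K$ be the $1$-periodic function with
\[
K(u)=6u^2-6u+1\qquad\hbox{for } 0\le u\le 1\,.
\]
Note that $K(0)=K(1)$ and $\int_0^1K(u)\,du=0$. The \emph{energy} of $x_1,\dots,x_n\in\R$ is
\[
E(x_1,\dots,x_n):=\sum_{i,j\in[n]}K(x_j-x_i)\,.
\]

\begin{lemma}\label{lem:energy}
The energy and the bias of any $n\geq1$ points satisfy
\[
1\le E\le 1+3(B-1)^2\,.
\]
\end{lemma}

\begin{proof}
We may assume that $0\le x_1\le\dots\le x_n<1$. Continue around the circle by setting $x_{i+n}:=x_i+1$, and let $y_i:=nx_i-i$, so that $y_{i+n}=y_i$. For a fixed $h\in\{0,\dots,n-1\}$, the $n$ lengths
\[
x_{i+h}-x_i=\frac hn+\frac{y_{i+h}-y_i}{n}\,,\qquad i\in[n]\,,
\]
lie in $[0,1]$ and have mean $h/n$. When we expand the quadratic $K$ about this mean, the linear terms cancel:
\[
\sum_{i\in[n]}K(x_{i+h}-x_i)=nK(h/n)+\frac6{n^2}\sum_{i\in[n]}(y_{i+h}-y_i)^2\,.
\]
Now sum over $h$. Since $\sum_{h=0}^{n-1} nK(h/n)=(n-1)(2n-1)-3n(n-1)+n^2=1$, we get
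\begin{equation}\label{eq:identity}
E=1+\frac6{n^2}\sum_{i,j\in[n]}(y_j-y_i)^2=1+12\Var(y)\,,
\end{equation}
where $\Var(y)$ is the variance of $y_i$ for a uniform $i\in[n]$. Hence $E\geq1$.

The sector from $x_i$ to $x_{i+h}$ contains at least $h+1$ of the points, so (\ref{eq:bias}) gives
\[
B\geq h+1-n(x_{i+h}-x_i)=1+y_i-y_{i+h}\,.
\]
Thus all the $y_i$ lie in an interval of length $B-1$. Their variance is at most their mean squared distance from its midpoint, which is at most $(B-1)^2/4$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:run}}]
The energy of the runners at time $t$ is
\[
E(t)=\sum_{i,j\in[n]}K\bigl(s_j-s_i+(v_j-v_i)t\bigr)\,.
\]
Each term with $v_i\neq v_j$ is periodic in $t$ with mean zero. The other terms are constant, and they add up to $E_1+\dots+E_k$, the sum of the energies of the $k$ groups of equal speed. The lower bound of the lemma, applied to each group, gives
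\[
\sup_t E(t)\geq\lim_{T\to\infty}\frac1T\int_0^TE(t)\,dt=E_1+\dots+E_k\geq k\,.
\]
By the upper bound, applied to all the runners together, their bias $B(t)\geq 1$ satisfies $1+3\sup_t(B(t)-1)^2\geq k$. Hence $\sup_tB(t)\geq 1+\sqrt{(k-1)/3}>\sqrt{k/3}$.
\end{proof}

\section{Newton polytopes and arguments of roots}\label{sec:Newt}
As in \cite{Hrubes}, each lower edge of the Newton polytope supplies a group of runners. To compare them with the roots, we use the classical rescaling which begins the Newton--Puiseux method. This route is mentioned in \cite{Hrubes}, where the connection is credited to a referee.

We need Hurwitz's theorem. If polynomials $g_R$ converge to a polynomial $g\not\equiv0$ uniformly on compact sets as $R\to\infty$, then every sufficiently small disc about a root of $g$ of multiplicity $\mu$ contains exactly $\mu$ roots of $g_R$ for all large $R$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:Newt}}]
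At most two of the $k$ edges of $\Newt(f)$ are vertical. Replacing $f$ by $y^df(x,1/y)$, with $d$ large, exchanges the upper and lower boundaries. So we may assume that the lower boundary consists of $\ell\geq(k-2)/2$ edges. Let $n$ be the horizontal width of $\Newt(f)$. Unless it vanishes identically, $f(x,a)$ has at most $n$ non-zero roots.

For each lower edge $\sigma$, there are reals $v_\sigma,m_\sigma$ such that $j+v_\sigma i\geq m_\sigma$ on $\Newt(f)$, with equality exactly on $\sigma$. The $v_\sigma$ are distinct. The polynomial
\[
g_\sigma(z):=\sum_{(i,j)\in\sigma}c_{i,j}z^i
\]
has $n_\sigma$ non-zero roots, where $n_\sigma\geq 1$ is the horizontal width of $\sigma$, and $\sum_\sigma n_\sigma=n$. For each such root $\zeta$, start a runner at $\arg(\zeta)/2\pi$ with speed $v_\sigma$. By Theorem \ref{thm:run}, we can fix a time $t$ at which these $n$ runners have bias greater than $\sqrt{\ell/3}$.

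Put $w:=-R+2\pi\imath t$ and let $R\to\infty$. Then
\[
e^{-m_\sigma w}f(e^{v_\sigma w}z,e^w)=\sum_{i,j}c_{i,j}\,e^{(j+v_\sigma i-m_\sigma)w}z^i\longrightarrow g_\sigma(z)
\]
uniformly on compact sets. By Hurwitz's theorem, $f(x,e^w)$ has $n_\sigma$ roots of the form
\[
e^{-v_\sigma R}\,e^{2\pi\imath v_\sigma t}\,(\zeta+o(1))\,,
\]
one for each non-zero root $\zeta$ of $g_\sigma$. For large $R$, roots coming from different edges have different absolute values, so we have found all $n$ non-zero roots. Their arguments, divided by $2\pi$, converge on the circle to the positions of the runners at time $t$.

By (\ref{eq:bias}), moving every point by at most $\epsilon$ changes the bias by at most $2n\epsilon$, since a sector can be extended by $\epsilon$ at both ends. Hence $B(f(x,e^w))>\sqrt{\ell/3}\geq\sqrt{(k-2)/6}$ for all large $R$.
\end{proof}

\end{document}
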